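# A Sharp Threshold for Posterior Concentration with Hierarchical Gaussian Process Priors in Misspecified Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonparametric regression on $[0,1]^d$ with a misspecified log-concave likelihood and a Matérn prior of regularity $\nu$ whose amplitude is learned from the data. Let $\varrho$ be an explicit average of the variance of the score divided by its expected derivative, so that $\varrho=1$ when the information identity holds. We prove that the posterior is almost surely inconsistent if $\varrho>1+2\nu/d$. This holds for common hyperpriors and for maximum marginal likelihood, however smooth the target is.

The constant $1+2\nu/d$ is sharp in the following sense. With a cap on the amplitude, the posterior adapts to the unknown smoothness at the minimax rate below the threshold. Above it, the posterior has the worst rate the cap allows.

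As a consequence, Gaussian process quantile regression is inconsistent at tail quantiles even with normal errors. If $\nu$ is also learned, it is inconsistent for every log-concave error law except the asymmetric Laplace itself.

## 1 Introduction

Let $Z_i=(X_i,Y_i)$, $i\ge1$, be i.i.d. A Bayesian regression analysis specifies a working density for $Y$ in terms of an unknown function $\theta(X)$, and a prior on $\theta$. When the working density is wrong, one hopes that the posterior still concentrates at the Kullback–Leibler minimizer $\theta^\star$. For the normal likelihood, $\theta^\star$ is the conditional mean. For the asymmetric Laplace likelihood of Yu and Moyeed (2001), it is a conditional quantile. We ask whether this hope is justified for a standard prior, the Matérn process with a learned amplitude.

The subject begins with Berk (1966). Nonparametric theory is due to Kleijn and van der Vaart (2006), Shalizi (2009), De Blasi and Walker (2013), and Ramamoorthi, Sriram and Martin (2015). The available results are of three kinds.

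- If the best density $f^\star$ satisfies $\mathsf E_0(f/f^\star)\le1$ throughout the model, as it does in convex models, the well-specified theory carries over. Similar results hold when the likelihood is raised to a small enough power (Grünwald and Mehta, 2020; Syring and Martin, 2023).
- Otherwise, consistency is obtained from compactness, or from an entropy bound outside a set of exponentially small prior mass. This is how Ramamoorthi et al. (2015) treat normal and quantile regression.
- Some such condition is needed. Grünwald and Langford (2007) and Ramamoorthi et al. (2015) construct priors for which consistency fails. Grünwald and van Ommen (2017) demonstrate failure by simulation in heteroscedastic linear regression.

These results do not say whether the extra conditions matter for the Gaussian process priors used in practice. We show that they do, and we locate the point of failure. Let $V(x)$ be the variance of the score, $H(x)$ its expected derivative, and $p$ the design density. Put

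$$
\kappa=\frac{d}{2\nu+d},\qquad \varrho=\frac{\int (V/H)\,(Hp)^{\kappa}\,dx}{\int (Hp)^{\kappa}\,dx}. \tag{1}
$$

Each effective degree of freedom raises the log marginal likelihood by $\varrho/2$ through fitting noise, and lowers it by $1/(2\kappa)$ through the prior. Theorem 1 shows that the posterior is inconsistent when the gain is the larger, that is, when $\varrho>1+2\nu/d$. Theorem 2 shows that, for capped hyperpriors, the same constant separates minimax adaptation from its complete failure. The condition $\mathsf E_0(f/f^\star)\le 1$ forces $V\le H$, so the adaptive range $1<\varrho<1+2\nu/d$ also lies outside its reach.

Two cases are not settled here: the boundary $\varrho=1+2\nu/d$, and uncapped heavy-tailed hyperpriors below the threshold.

In well-specified Gaussian models, selection of the amplitude was analyzed by Wahba (1985), Szabó, van der Vaart and van Zanten (2013), and Sniekers and van der Vaart (2015). Automatic smoothing is known to break down under correlated errors (Opsomer, Wang and Yang, 2001), whereas our observations are independent. The gain $V/H$ is the optimism term of Takeuchi (1976). We evaluate a log-determinant with the theorem of Widom (1963), as did Seeger, Kakade and Foster (2008). Zou and Reeves (2026) compare log marginal likelihoods with Gaussian counterparts under third-moment conditions. Our comparison instead combines a variational lower bound with Talagrand's transport inequality, and allows non-differentiable likelihoods.

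Section 2 gives notation and preliminary results. Section 3 proves inconsistency, Section 4 proves sharpness, and Section 5 treats normal and quantile regression. Supporting proofs are in the appendix.

## 2 Notations and preliminary results

### 2.1 Notations

The covariate has a continuous positive density $p$ on $\mathcal X=[0,1]^d$. We write $\mathsf P_0,\mathsf E_0$ for the true law and expectation, and $\mathsf E_x$ for expectation given $X=x$. The working likelihood of one observation is

$$
\exp\{b(\omega)-\omega\,\ell(\theta(x),y)\}.
$$

Here $\ell\ge0$ is convex in its first argument and $b$ is Lipschitz. The precision $\omega$ ranges over a compact interval $\Omega\subset(0,\infty)$, which may be a single point.

Let $\theta^\star$ be continuous. For $z=(x,y)$ put $\Delta(t,z)=\ell(\theta^\star(x)+t,y)-\ell(\theta^\star(x),y)$, and let $\psi(t,z)$ be its right derivative in $t$. Write

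$$
\xi(z)=\psi(0,z),\qquad \xi_i=\xi(Z_i),\qquad r(t,z)=\Delta(t,z)-t\xi(z)\ge0 .
$$

**Assumption 1.** There is $\Psi(z)\ge1$ such that $\ell(\theta^\star(x),y)\le\Psi(z)$, $|\psi(t,z)|\le\Psi(z)(1+|t|)$, and $\sup_x\mathsf E_x\Psi^q<\infty$ for all $q$.

**Assumption 2.** $\mathsf E_x\xi=0$, $\mathsf E_x\xi^2=V(x)$, and $\mathsf E_x\psi(t,Z)=H(x)t+o(t)$ as $t\to0$, uniformly in $x$. The functions $V$ and $H$ are continuous, and $H>0$. With $R=\mathsf E_0\ell(\theta^\star(X),Y)$, the function $b(\omega)-\omega R$ has its unique maximum over $\Omega$ at $\omega=1$.

Placing the maximum at $1$ only fixes the scale of $\ell$. Both assumptions are in force throughout. They make $(\theta^\star,1)$ the Kullback–Leibler minimizer, and they give, uniformly in $x$,

$$
\mathsf E_x r(t,Z)=\tfrac12H(x)t^2+o(t^2)\ \ (t\to0),\qquad \mathsf E_x r(t,Z)\lesssim t^2\ \ (t\in\mathbb R). \tag{2}
$$

Let $W$ be the centered Matérn process with unit variance and spectral density proportional to $(l^{-2}+|\cdot|^2)^{-\alpha}$, where $\alpha=\nu+d/2$. Let $\Pi_\sigma$ be the law of $\sigma W$ on $C(\mathcal X)$. The amplitude $\sigma$ has prior $\pi$. Independently, $\omega$ has a prior $\pi'$ with density bounded below on $\Omega$, or a point mass if $\Omega$ is a point. Put

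$$
k=k(\sigma)=(n\sigma^2)^{\kappa},\qquad h=k^{-1/d},\qquad N=n/k .
$$

Up to constants, these are the effective dimension, the bandwidth and the local sample size.

Let $L(\theta)=\sum_i\Delta(\theta(X_i)-\theta^\star(X_i),Z_i)$ and $R_n=n^{-1}\sum_i\ell(\theta^\star(X_i),Y_i)$, and define

$$
D_n(\omega)=n\max_{\omega'\in\Omega}\{b(\omega')-\omega'R_n\}-n\{b(\omega)-\omega R_n\}\ge0 .
$$

The posterior is $J_n^{-1}e^{-D_n(\omega)-\omega L(\theta)}\,\Pi_\sigma(d\theta)\pi(d\sigma)\pi'(d\omega)$, where

$$
J_n=\iint e^{-D_n(\omega)}I(\sigma,\omega)\,\pi(d\sigma)\pi'(d\omega),\qquad I(\sigma,\omega)=\int e^{-\omega L}\,d\Pi_\sigma .
$$

The constants $A$, $c$ and those in $\lesssim$ do not depend on $n,\sigma,\omega$. An event is *overwhelming* if, for every $q$, its probability is at least $1-n^{-q}$ for large $n$.

### 2.2 Preliminary results

The Cameron–Martin space $\mathbb H$ of $\Pi_\sigma$ is the Sobolev space of order $\alpha$ on $\mathcal X$. Its norm $\|v\|_\sigma$ is equivalent to $\sigma^{-1}$ times the Sobolev norm. Define

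$$
B(\sigma)=\inf_{\bar\theta\in\mathbb H}\{n\|\bar\theta-\theta^\star\|_\infty^2+\|\bar\theta\|_\sigma^2\}.
$$

Since $\mathbb H$ is dense in $C(\mathcal X)$, we have $B(\sigma)/n\to0$ as $k\to\infty$. If $\theta^\star\in C^\beta$ with $\beta<\alpha$, smoothing $\theta^\star$ at scale $h$ gives, for $k\ge1$,

$$
B(\sigma)\lesssim nh^{2\beta}=k\,(k_\beta/k)^{1+2\beta/d},\qquad k_\beta=n^{d/(2\beta+d)}. \tag{3}
$$

Fix $0<\gamma<\min(\nu,1)$, and partition $\mathcal X$ into dyadic cubes $P$ with side in $(h/2,h]$. Let $a_P(v)$ be the average of $|v|$ over $P$. Let $s_P(v)$ be $h^\nu$ times the Sobolev seminorm of order $\alpha$ on $P$. Sobolev's embedding and the Bramble–Hilbert lemma (Dupont and Scott, 1980), rescaled from the unit cube, give for $x,x'\in P$

$$
|v(x)|+\Big(\frac h{|x-x'|}\Big)^{\gamma}|v(x)-v(x')|\lesssim a_P(v)+s_P(v),\qquad N\sum_Ps_P(v)^2\lesssim\|v\|_\sigma^2 . \tag{4}
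$$

We compare the posterior with a Gaussian measure. Let $d\mu=nHp\,dx$, and let $C$ be the reproducing kernel of $\mathbb H$ under the norm

$$
|v|_C^2=\|v\|_\sigma^2+\omega\int v^2d\mu .
$$

Let $\lambda_j$ be the eigenvalues of the form $\int v^2d\mu$ relative to $\|v\|_\sigma^2$. Put

$$
\Lambda=\sum_j\log(1+\omega\lambda_j),\qquad \chi(x)=C(x,x),\qquad m=-\omega\sum_i\xi_iC(\cdot,X_i).
$$

Then $|m|_C^2=-\omega\sum_i\xi_im(X_i)$, and

$$
\frac{d\,\mathcal N(m,C)}{d\,\Pi_\sigma}(\phi)=\exp\Big\{-\omega\sum_i\xi_i\phi(X_i)-\frac\omega2\int\phi^2d\mu+\frac\Lambda2-\frac{|m|_C^2}2\Big\}. \tag{5}
$$

The next three lemmas are proved in the appendix.

**Lemma 1.** *There is $c_\star>0$ such that, as $k\to\infty$, uniformly in $\omega\in\Omega$,*

$$
\Lambda=\{c_\star\omega^\kappa+o(1)\}k,\qquad \omega^2\int\frac VH\chi\,d\mu=\{c_\star\kappa\varrho\,\omega^{1+\kappa}+o(1)\}k .
$$

Half the difference of the two leading coefficients is

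$$
\Phi(\omega)=\tfrac12c_\star\,\omega^\kappa(\kappa\varrho\,\omega-1).
$$

Thus $\Phi(1)>0$ exactly when $\varrho>1+2\nu/d$.

**Lemma 2.** *Let $1\le k\le n$, $\zeta\sim\mathcal N(0,C)$ and $\varepsilon>0$.*

1. *$\chi(x)\lesssim1/N$ and $\int C(x,\cdot)^2d\mu\lesssim1/N$. On a cube $Q\subset P$ of side $s$, $\mathsf E\operatorname{osc}_Q(\zeta)^2\lesssim(s/h)^{2\gamma}/N$. For large $n$ and $t\ge1$, $\mathsf P(\|\zeta\|_\infty>tn^\varepsilon N^{-1/2})\le\exp(-t^2n^\varepsilon)$.*
2. *Overwhelmingly, $\|m\|_\infty\le n^\varepsilon N^{-1/2}$ for all $\sigma$ and $\omega$ simultaneously.*
3. *$|m|_C^2$ has mean $\omega^2\int(V/H)\chi\,d\mu$ and variance $O(k)$. Its deviation from the mean, divided by $k$, tends to zero in probability, uniformly over $n^\varepsilon\le k\le n$ and $\omega\in\Omega$.*

**Lemma 3.** *Let $\Gamma$ be a Gaussian measure on $C(\mathcal X)$ with Cameron–Martin norm $|\cdot|$. If $F$ is continuous and has at most quadratic growth, then*

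$$
\log\int e^Fd\Gamma\le\int\sup_v\{F(\phi+v)-\tfrac12|v|^2\}\,\Gamma(d\phi).
$$

## 3 Inconsistency above the threshold

The main step is to show that large amplitudes explain the data exponentially better than $\theta^\star$ does.

**Proposition 1.** *Suppose $\varrho>1+2\nu/d$. There are $c_0,\varepsilon_0,N_0>0$ such that the event $\log I(\sigma,1)\ge c_0k$ is overwhelming, with probability bounds uniform over all $\sigma$ satisfying*

$$
n^{2/3}\le k\le n/N_0,\qquad B(\sigma)\le\varepsilon_0k. \tag{6}
$$

*Proof.* Take $\omega=1$. Choose $\bar\theta\in\mathbb H$ so that $u_0=\bar\theta-\theta^\star$ satisfies $n\|u_0\|_\infty^2+\|\bar\theta\|_\sigma^2\le2\varepsilon_0k$. Put

$$
G=\mathcal N(\bar\theta+m,C),\qquad \mathcal E=-\int L\,dG-\mathrm{KL}(G,\Pi_\sigma).
$$

In this proof, $o(\cdot)$ refers to $\min(k,N)\to\infty$.

*Step 1: the mean of $\mathcal E$.* Write

$$
t_1=\int\chi\,d\mu,\qquad t_2=\int\frac VH\chi\,d\mu,\qquad t_3=\iint\frac VH(y)\,C(x,y)^2\,\mu(dx)\mu(dy).
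$$

We have $\mathrm{KL}(G,\Pi_\sigma)=\frac12\|\bar\theta+m\|_\sigma^2+\frac12(\Lambda-t_1)$. Since $\mathsf E_0m=0$ and $\|C(\cdot,y)\|_\sigma^2=\chi(y)-\int C(\cdot,y)^2d\mu$,

$$
\mathsf E_0\mathrm{KL}(G,\Pi_\sigma)=\tfrac12\{\|\bar\theta\|_\sigma^2+t_2-t_3+\Lambda-t_1\}. \tag{7}
$$

Under $G$, we can write $\theta(X_1)-\theta^\star(X_1)=U-\xi_1\chi(X_1)$, where

$$
U=u_0(X_1)+\zeta(X_1)-\sum_{j\ge2}\xi_jC(X_1,X_j).
$$

Given $X_1=x$, the variable $U$ is independent of $Y_1$, and

$$
\mathsf E_xU^2=u_0(x)^2+\chi(x)+(n-1)\int C(x,\cdot)^2Vp .
$$

Rosenthal's inequality and Lemma 2(1) give $\mathsf E_xU^4\lesssim N^{-2}$. By convexity,

$$
\Delta(U-\xi_1\chi,Z_1)\le\Delta(U,Z_1)-\chi\,\xi_1\,\psi(U-\xi_1\chi,Z_1).
$$

By (2) and the fourth moment bound, $\mathsf E_x\Delta(U,Z_1)=\frac12H(x)\mathsf E_xU^2+o(1/N)$.

We claim that $\mathsf E_x\{\xi_1\psi(U-\xi_1\chi,Z_1)\}=V(x)+o(1)$. For $|t|\le\delta$, monotonicity bounds $|\psi(t,Z_1)-\xi_1|$ by $\psi(\delta,Z_1)-\psi(-\delta,Z_1)$. This bound has mean $O(\delta)$ and is at most $4\Psi$ when $\delta\le1$. By Cauchy–Schwarz, its product with $|\xi_1|$ has mean $O(\delta^{1/2})$. The event $|U-\xi_1\chi|>\delta$ has vanishing probability, and its contribution vanishes by Assumption 1. Letting $\delta\to0$ proves the claim.

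Summing over the observations,

$$
\mathsf E_0\int L\,dG\le\tfrac12(t_1+t_3)-t_2+A\varepsilon_0k+o(k).
$$

Together with (7) and Lemma 1, this gives

$$
\mathsf E_0\mathcal E\ge\tfrac12(t_2-\Lambda)-A\varepsilon_0k-o(k)=\{\Phi(1)-A\varepsilon_0-o(1)\}k .
$$

Take $c_0=\Phi(1)/6$, with $\varepsilon_0$ small and $N_0$ large. Then $\mathsf E_0\mathcal E\ge3c_0k$ for large $n$.

*Step 2: positive probability.* Because $r\ge0$ and $\mathrm{KL}\ge0$, we have $\mathcal E\le|m|_C^2-\sum_i\xi_iu_0(X_i)$. The right side has second moment $O(k^2)$ by Lemma 2(3). Also $\mathsf E_0[\mathcal E\,1\{\mathcal E\ge2c_0k\}]\ge c_0k$. Cauchy–Schwarz now gives $\mathsf P_0(\mathcal E\ge2c_0k)\ge c>0$.

*Step 3: overwhelming probability.* Let $\mathcal B=\{\|\theta-\theta^\star\|_\infty\le n^{0.01}\}$ and $I_{\mathcal B}=\int_{\mathcal B}e^{-L}d\Pi_\sigma$. Overwhelmingly, $G(\mathcal B^c)\le n^{-2}$ by Lemma 2, and $R_n\le n$.

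Apply Jensen's inequality under $G(\cdot\mid\mathcal B)$. On $\mathcal B^c$, use $L\ge-nR_n$ and $x\log x\ge-1$. This gives

$$
\log I_{\mathcal B}\ge\log G(\mathcal B)+\frac{\mathcal E-nR_nG(\mathcal B^c)-1}{G(\mathcal B)} .
$$

Hence $\log I_{\mathcal B}\ge2c_0k-3$ with probability at least $c/2$.

Condition on the overwhelming event $\{\max_i\Psi(Z_i)\le n^{0.01}\}$, which preserves independence. Changing one observation then changes $\log I_{\mathcal B}$ by at most $4n^{0.03}$. By McDiarmid's inequality, $\log I_{\mathcal B}$ is overwhelmingly within $n^{0.6}$ of a deterministic number. That number must be at least $2c_0k-3-n^{0.6}$. Since $k\ge n^{2/3}$ and $I\ge I_{\mathcal B}$, the result follows. ∎

**Corollary 1.** *Suppose $\varrho>1+2\nu/d$ and (6) holds for all $\sigma\in[\sigma_n,2\sigma_n]$. Then, overwhelmingly,*

$$
J_n\ge\pi([\sigma_n,2\sigma_n])\exp\{c_0k(\sigma_n)/2\}.
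$$

*Proof.* By Fubini's theorem and Markov's inequality, overwhelmingly $\log I(\sigma,1)\ge c_0k(\sigma_n)$ on at least half the prior mass of the interval. Fix such a $\sigma$.

For $\omega\ge1$, Jensen's inequality gives $I(\sigma,\omega)\ge I(\sigma,1)^\omega\ge I(\sigma,1)$. For $\omega<1$, the bound $L\ge-nR_n$ gives $I(\sigma,\omega)\ge e^{-(1-\omega)nR_n}I(\sigma,1)$. The set $\{|\omega-1|\le1/n\}$ has prior mass at least $c/n$. On it, overwhelmingly, $D_n(\omega)\lesssim n|R_n-R|+1\le n^{0.6}$. Integrating gives the bound. ∎

Let $S_\delta$ be the set of $\theta$ such that $|\theta(X_i)-\theta^\star(X_i)|>\delta$ for at least $\delta n$ indices $i\le n$.

**Theorem 1.** *Suppose that*

$$
\varrho>1+\frac{2\nu}d,\qquad -\log\pi([\sigma,2\sigma])=o(\sigma^{d/\nu})\quad(\sigma\to\infty). \tag{8}
$$

*Then there is $\delta>0$ with the following properties.*

*(a) Almost surely, for all large $n$, $\Pi(S_\delta^c\mid Z_{1:n})\le e^{-\delta n}$. The posterior mean, whenever it exists, also lies in $S_\delta$.*

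*(b) The error persists at new covariates:*

$$
\liminf_n\ \mathsf E_0\int\Big(\int 1\{|\theta(x)-\theta^\star(x)|>\delta\}\,p(x)\,dx\Big)\Pi(d\theta\mid Z_{1:n})>0 .
$$

*Both parts remain true if $(\nu,l)$ has an independent prior giving positive probability to pairs that satisfy (8). Part (a) also holds for the empirical Bayes posterior that maximizes the marginal likelihood over $\sigma>0$, $\omega\in\Omega$, and any set of pairs $(\nu,l)$ containing one with $\varrho>1+2\nu/d$.*

*Proof.* Choose $\sigma_n$ with $k(\sigma_n)=n/(4N_0)$, so that $\sigma_n\asymp n^{\nu/d}$. Since $B(\sigma)=o(n)$ there, (6) holds on $[\sigma_n,2\sigma_n]$. This interval has prior mass $e^{-o(n)}$. By Corollary 1 and the Borel–Cantelli lemma, almost surely

$$
J_n\ge e^{cn}\quad\text{for all large }n. \tag{9}
$$

If $(\nu,l)$ is random, restrict to a set of positive prior probability on which a common $c$ works. Fubini's theorem and Fatou's lemma give (9) with a smaller $c$. For empirical Bayes, the maximized value of $e^{-D_n}I$ is at least its value at $(\sigma_n,1)$, so it too satisfies (9).

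Put $c_1=c/(2\max\Omega)$. On $\{L>-c_1n\}$ the posterior integrand is at most $e^{cn/2}$, so this set has posterior probability at most $e^{-cn/2}$. Since $xe^{-\omega x}$ is bounded for $x\ge0$, the posterior mean of $(L+c_1n)_+$ also tends to zero. By convexity, the posterior mean $\hat\theta$ satisfies $L(\hat\theta)\le-c_1n+1$ for large $n$.

Now let $\theta\notin S_\delta$, with $\delta\le1$. Use $-\Delta\le\delta|\xi_i|$ where the error is at most $\delta$, and $-\Delta\le\Psi$ elsewhere. Cauchy–Schwarz gives

$$
-L(\theta)\le2\Big(\delta n\sum_i\Psi(Z_i)^2\Big)^{1/2}.
$$

For small $\delta$, this is almost surely less than $c_1n/2$ for large $n$. This proves (a).

For (b), let $E$ be the event $|\theta(X_{n+1})-\theta^\star(X_{n+1})|>\delta$, and put $q_n=\Pi(E\mid Z_{1:n})$. The quantity in (b) is $\mathsf E_0q_n$. The likelihood of $Z_{n+1}$ is at most $A$ everywhere, and at least $A^{-1}e^{-A\Psi(Z_{n+1})}$ on $E^c$. Thus

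$$
\Pi(E\mid Z_{1:n+1})\le A^2e^{A\Psi(Z_{n+1})}\frac{q_n}{1-q_n}.
$$

By exchangeability and (a), the left side has expectation at least $\delta-o(1)$. So $q_n$ cannot tend to zero in probability along any subsequence. ∎

**Remark 1.** The tail condition in (8) holds for every $\nu$ if $\pi$ is half-Cauchy or log-normal, or if $\sigma^{-2}$ has a gamma prior. The Matérn process has full support in $C(\mathcal X)$, so the usual Kullback–Leibler support condition also holds. The theorem applies even when $\theta^\star\equiv0$.

## 4 Rates and sharpness of the threshold

We now bound the marginal likelihood from above. The difficulty is that $\ell$ need not be strictly convex or differentiable. Its curvature appears only after averaging over many nearby observations.

Subdivide each cube $P$ into equal dyadic cubes $Q$ with $n|Q|\asymp N^{7/8}$. Put

$$
\eta=(n|P|)^{-1/4},\qquad g(t)=\tfrac12\min(t^2,\eta|t|),\qquad O(\phi)=\sum_Q\mu(Q)\operatorname{osc}_Q(\phi)^2 .
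$$

We choose these objects to depend on $\sigma$ only through the side of $P$, so there are $O(\log n)$ versions of them. The function $g$ is within a factor two of a convex function. Also $g(at)\le\max(a,a^2)g(t)$ for $a>0$.

**Lemma 4.** *Fix $c,\varepsilon>0$. Overwhelmingly, for all $\sigma$ with $n^c\le k\le n^{1-c}$, all $\phi\in C(\mathcal X)$ and all $v\in\mathbb H$, the function $u=\phi+v$ satisfies*

$$
\sum_ir(u(X_i),Z_i)\ge(1-\varepsilon)\int g(u)\,d\mu-\varepsilon\Big(\|v\|_\sigma^2+\int\phi^2d\mu+k\Big)-A_\varepsilon O(\phi).
$$

The proof is in the appendix.

**Proposition 2.** *Let $\theta^\star\in C^\beta$ with $0<\beta<\alpha$, and fix $c,\varepsilon>0$. With probability tending to one, for all $\omega\in\Omega$ and all $\sigma$ with $n^c\le k\le n^{1-c}$,*

$$
\log I(\sigma,\omega)\le\{\Phi(\omega)+\varepsilon\}k+A_\varepsilon nh^{2\beta}.
$$

*Proof.* We may take $\varepsilon$ small. Put $B=nh^{2\beta}$. By (3), choose $\bar\theta$, depending only on the side of $P$, so that $u_0=\bar\theta-\theta^\star$ satisfies $n\|u_0\|_\infty^2+\|\bar\theta\|_\sigma^2\lesssim B$. By density, we may take $\bar\theta$ to be a finite combination of sections of the Matérn kernel. Then $\langle\phi,\bar\theta\rangle_\sigma$ extends continuously to $\phi\in C(\mathcal X)$.

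By Chebyshev's inequality and a union bound, $|\sum_i\xi_iu_0(X_i)|\le\varepsilon k+B$ at all scales, with probability tending to one. We also work on the events of Lemmas 2 and 4.

Substitute $\theta=\bar\theta+\phi$, and let $\Gamma=\mathcal N(m,C)$. The Cameron–Martin formula and (5) give

$$
\log I\le\tfrac12|m|_C^2-\tfrac12\Lambda-\omega\sum_i\xi_iu_0(X_i)+\log\int e^Fd\Gamma, \tag{10}
$$

where

$$
F(\phi)=-\omega\sum_ir((u_0+\phi)(X_i),Z_i)+\frac\omega2\int\phi^2d\mu-\langle\phi,\bar\theta\rangle_\sigma .
$$

The first two terms of (10) equal $\{\Phi(\omega)+o(1)\}k$ by Lemmas 1 and 2(3).

We bound the last term with Lemma 3. Write $u=u_0+\phi+v$. The terms in $\int v^2d\mu$ cancel, and $-\langle v,\bar\theta\rangle_\sigma\le\frac14\|v\|_\sigma^2+\|\bar\theta\|_\sigma^2$. Hence $F(\phi+v)-\frac12|v|_C^2$ is at most

$$
-\omega\sum_ir(u(X_i),Z_i)+\omega\int(\phi u-\tfrac12\phi^2-\phi u_0)\,d\mu-\tfrac14\|v\|_\sigma^2+AB-\langle\phi,\bar\theta\rangle_\sigma . \tag{11}
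$$

Suppose first that $\|\phi\|_\infty\le\eta/4$. Considering $|u|\le\eta$ and $|u|>\eta$ separately gives the pointwise inequality

$$
\phi u-\tfrac12\phi^2-(1-\varepsilon)g(u)\le\varepsilon\phi^2 .
$$

Apply Lemma 4 with $u_0+\phi$ in place of $\phi$. For every $v$, the expression (11) is then at most

$$
A\varepsilon\Big(\int\phi^2d\mu+k\Big)+A_\varepsilon\{O(\phi)+B\}-\langle\phi,\bar\theta\rangle_\sigma .
$$

If instead $\|\phi\|_\infty>\eta/4$, drop the terms in $r$ and use $\|v\|_\infty\lesssim\sigma\|v\|_\sigma$. Then (11) is at most $n^A\|\phi\|_\infty^2+AB-\langle\phi,\bar\theta\rangle_\sigma$. By Lemma 2, the integral of $n^A\|\phi\|_\infty^2$ over this event tends to zero.

It remains to take means under $\Gamma$. By (4) and Lemma 2, $\int\phi^2d\mu$ has mean $O(k)$, and $O(\phi)$ has mean at most

$$
AN^{-\gamma/(4d)}(|m|_C^2+k)=o(k).
$$

The mean of $\langle\phi,\bar\theta\rangle_\sigma$ is $\langle m,\bar\theta\rangle_\sigma$, whose absolute value is at most $\varepsilon|m|_C^2+A_\varepsilon B$. Substitute these bounds into (10) and rename $\varepsilon$. ∎

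The next bound has a cruder constant, but it covers all smaller amplitudes at once.

**Proposition 3.** *Let $\theta^\star\in C^\beta$ with $0<\beta<\alpha$. Let $\sigma'$ be a sequence such that $k'=k(\sigma')$ satisfies $k_\beta\le k'\le n^{1-c}$. There are constants $A,A_1$, not depending on this sequence, such that with probability tending to one, for all $\sigma\le\sigma'$ and $\omega\in\Omega$,*

$$
\log I(\sigma,\omega)\le Ak',\qquad \int_{\|\theta-\theta^\star\|_1>A_1\sqrt{k'/n}}e^{-\omega L}\,d\Pi_\sigma\le e^{-k'} .
$$

*The same holds with any fixed compact subinterval of $(0,\infty)$ in place of $\Omega$.*

*Proof.* Take $C,m,g,\bar\theta,u_0$ to be the objects attached to $\sigma'$ and precision $1$. Put

$$
F(\theta)=-\omega L(\theta)+\frac\omega4\int g(\theta-\theta^\star)\,d\mu .
$$

We show that $\log\int e^Fd\Pi_\sigma\le Ak'$. This gives the first claim. It also gives the second, because Jensen's inequality yields $\int g(\theta-\theta^\star)d\mu\gtrsim A_1^2k'$ on the stated set, for large $n$.

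Diagonalizing the form $\int v^2d\mu$ shows that a draw from $\Pi_{\sigma'}$ can be written as $\zeta+\vartheta$. Here $\zeta\sim\mathcal N(0,C)$, and $\vartheta\in\mathbb H$ is independent of $\zeta$ with

$$
\mathsf E\|\vartheta\|_{\sigma'}^2=\sum_j\frac{\lambda_j}{1+\lambda_j}\le\Lambda\lesssim k' .
$$

With $t=\sigma/\sigma'\le1$, the law of $t(\zeta+\vartheta)$ is $\Pi_\sigma$. Apply Lemma 3 to this measure. For a shift $v$, put $w=t\vartheta+v-\bar\theta$ and $\phi=t\zeta+u_0$. The deviation from $\theta^\star$ is then $u=\phi+w$, and

$$
\tfrac12\|v\|_\sigma^2\ge\tfrac16\|w\|_{\sigma'}^2-\tfrac12\|\vartheta\|_{\sigma'}^2-\tfrac12\|\bar\theta\|_{\sigma'}^2 .
$$

The reproducing property gives

$$
-\sum_i\xi_iw(X_i)=\langle m,w\rangle_{\sigma'}+\int m(u-\phi)\,d\mu .
$$

Overwhelmingly $\|m\|_\infty\le\eta/8$, and then $mu\le\frac14g(u)+2m^2$ pointwise. Also $\omega\langle m,w\rangle_{\sigma'}\le\frac1{12}\|w\|_{\sigma'}^2+A|m|_C^2$.

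Now apply Lemma 4 to $u=\phi+w$, with $\varepsilon\le\frac12$ and $\omega\varepsilon\le\frac1{12}$. The terms in $g(u)$ and $\|w\|_{\sigma'}^2$ have nonpositive total coefficients. The supremum in Lemma 3 is therefore at most

$$
-\omega\sum_i\xi_i\phi(X_i)+A\Big(|m|_C^2+\int\phi^2d\mu+O(\phi)+\|\vartheta\|_{\sigma'}^2+k'\Big).
$$

Average over $\zeta$ and $\vartheta$. The first term becomes $-\omega\sum_i\xi_iu_0(X_i)$, which has variance $O(k')$. The remaining terms are $O(k')$ with probability tending to one, by (3) and Lemma 2. The location of the maximum in Assumption 2 was not used, which gives the last assertion. ∎

For the next theorem, fix $(\nu,l)$ and $0<\beta_0<d/4$. Condition $\pi$ on the event $k(\sigma)\le k_{\beta_0}$. This cap allows adaptation down to regularity $\beta_0$, which may be arbitrarily small. Write $\epsilon_n(\beta)=(k_\beta/n)^{1/2}=n^{-\beta/(2\beta+d)}$. This is the minimax $L_1$ rate for regression over $C^\beta$ (Stone, 1982).

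**Theorem 2.** *Suppose that, before conditioning, $-\log\pi([\sigma,2\sigma])=O(\sigma^\varepsilon+\sigma^{-\varepsilon})$ for every $\varepsilon>0$. Let $\theta^\star\in C^\beta$ with $\beta_0<\beta<\alpha$.*

*(a) If $\varrho<1+2\nu/d$, then for every $M_n\to\infty$,*

$$
\Pi\big(\|\theta-\theta^\star\|_1>M_n\epsilon_n(\beta)\mid Z_{1:n}\big)\to0\quad\text{in probability}.
$$

*(b) If $\varrho>1+2\nu/d$, there is $A$ such that*

$$
\Pi\big(A^{-1}\epsilon_n(\beta_0)\le\|\theta-\theta^\star\|_1\le A\epsilon_n(\beta_0)\mid Z_{1:n}\big)\to1\quad\text{in probability}.
$$

*Proof.* (a) We may assume $M_n\le\log n$. We first bound $J_n$ from below.

Consider the interval $[\sigma_n,2\sigma_n]$ with $k(\sigma_n)=k_\beta$. Its prior mass is at least $e^{-k_\beta}$. For $\sigma$ in this interval, let $G=\mathcal N(\bar\theta,C)$, with $\bar\theta$ from (3) and $C$ taken at precision $1$. Then $\mathrm{KL}(G,\Pi_\sigma)\lesssim k_\beta$. By (2) and Lemma 2(1), $\mathsf E_0|\int L\,dG|\lesssim k_\beta$. Jensen's inequality gives, for every $\omega$,

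$$
\log I(\sigma,\omega)\ge-\omega\int L\,dG-\mathrm{KL}(G,\Pi_\sigma).
$$

Average over the interval, and restrict $\omega$ to within $1/n$ of a zero of $D_n$. By Jensen's and Markov's inequalities, $J_n\ge e^{-M_nk_\beta}$ with probability tending to one.

Put $k'=M_n^2k_\beta$. Since $\Phi(1)<0$, there are $\varepsilon>0$ and a neighborhood of $1$ on which $\Phi\le-3\varepsilon$. We split the numerator into three parts.

- For $k\ge k'$ and $\omega$ in this neighborhood, Proposition 2 and (3) give $I\le e^{-\varepsilon k'}$.
- For $k\ge k'$ and $\omega$ outside it, Assumption 2 gives $D_n(\omega)\ge cn$, while Proposition 2 gives $\log I\le Ak_{\beta_0}=o(n)$.
- For $k\le k'$, the set $\{\|\theta-\theta^\star\|_1>A_1M_n\epsilon_n(\beta)\}$ contributes at most $e^{-k'}$, by Proposition 3.

All three are $o(e^{-M_nk_\beta})$. Since $M_n$ is arbitrary, (a) follows.

(b) Write $\bar k=k_{\beta_0}$. Because $\beta_0<d/4$ and $\beta>\beta_0$, condition (6) holds for $\bar k/4\le k\le\bar k$ when $n$ is large. Corollary 1 gives $J_n\ge e^{c\bar k}$. Proposition 3 with $k'=\bar k$ now gives the upper bound on the error. With $k'=\varepsilon\bar k$ and $\varepsilon$ small, it shows that the posterior probability of $k\le\varepsilon\bar k$ tends to zero.

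For the lower bound we use the small ball estimate

$$
\mathsf P(\|W\|_1\le t)\le\exp(-ct^{-d/\nu}),\qquad t\text{ small}.
$$

It follows from the correspondence of Kuelbs and Li (1993), since the unit ball of the Sobolev space has $L_1$ entropy of order $t^{-d/\alpha}$ (Birman and Solomyak, 1967).

Let $E=\{\|\theta-\theta^\star\|_1\le\varepsilon_1\epsilon_n(\beta_0)\}$. For $\varepsilon\bar k\le k\le\bar k$, Anderson's inequality and $\sigma=N^{-1/2}k^{\nu/d}$ give $\Pi_\sigma(E)\le\exp(-c_\varepsilon\varepsilon_1^{-d/\nu}\bar k)$. By Cauchy–Schwarz and Proposition 3,

$$
\int_Ee^{-\omega L}d\Pi_\sigma\le\{\Pi_\sigma(E)\,I(\sigma,2\omega)\}^{1/2}\le\exp\{(A-c_\varepsilon\varepsilon_1^{-d/\nu})\bar k/2\}.
$$

For small $\varepsilon_1$ this is at most $1$, which is $o(J_n)$. ∎

**Remark 2.** Raising a fixed likelihood to a power $t$ multiplies $\varrho$ by $t$. In the setting of Theorem 2, the critical learning rate is therefore exactly $(1+2\nu/d)/\varrho$.

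## 5 Examples

### 5.1 Normal regression

Let $Y=\theta^\star(X)+\epsilon$, where $\mathsf E_x\epsilon=0$, the variance $s^2(x)=\mathsf E_x\epsilon^2$ is continuous, and all conditional moments are bounded. The working model is normal with an unknown constant variance. This variance ranges over a compact interval containing $\bar s^2=\int s^2p>0$.

Take $\ell(t,y)=(y-t)^2/(2\bar s^2)$ and $b(\omega)=\frac12\log\omega$. Then $H=1/\bar s^2$ and $V=s^2/\bar s^4$, so

$$
\varrho=\frac{\int s^2p^\kappa}{\int s^2p\,\int p^\kappa}.
$$

This equals one if the noise is homoscedastic or the design is uniform. It can be large when the noise is greatest where the data are sparse.

For instance, let $d=1$ and $\nu=3/2$, so that the threshold is $4$. Put $98\%$ of the design uniformly on one half of the interval and $2\%$ on the other. Let the noise standard deviation be five times larger on the sparse half. Then $\varrho\approx5.12$, and $\varrho>4$ persists when the jump is smoothed slightly. By Theorem 1, ordinary Gaussian process regression is inconsistent here, even though the noise variance is estimated.

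### 5.2 Bayesian quantile regression

Let $Y=\theta^\star(X)+\epsilon$, with $\epsilon$ independent of $X$ and having all moments. Suppose its $\tau$th quantile is $0$, and its density $p_0$ is continuous and positive at $0$.

The working model is asymmetric Laplace with unknown scale, based on the check function $\rho_\tau(u)=u(\tau-1\{u<0\})$. Sriram, Ramamoorthi and Ghosh (2013) proved consistency for linear quantile functions. The model is also used with Gaussian process priors; see Nava and Sigrist (2026). Suppose the scale ranges over a compact interval containing $s=\mathsf E_0\rho_\tau(\epsilon)$.

Take $\ell(t,y)=\rho_\tau(y-t)/s$ and $b(\omega)=\log\omega$. Then $H=p_0(0)/s$ and $V=\tau(1-\tau)/s^2$. For every design density,

$$
\varrho=\frac{\tau(1-\tau)}{s\,p_0(0)} .
$$

For normal errors, $\varrho=\tau(1-\tau)/\varphi(z_\tau)^2$, where $\varphi$ and $z_\tau$ are the standard normal density and quantile.

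| $\tau$ | 0.5 | 0.25 | 0.1 | 0.05 | 0.01 |
|---|---|---|---|---|---|
| $\varrho$ | 1.57 | 1.86 | 2.92 | 4.47 | 13.9 |

With $\nu=3/2$ and $d=1$, the posterior for the $5\%$ quantile is inconsistent. With $\nu=5/2$ and $d\ge9$, even median regression is inconsistent. Learning the regularity makes the failure nearly universal.

**Corollary 2.** *Suppose the prior on $\nu$ gives positive probability to $(0,\varepsilon)$ for every $\varepsilon>0$, and $\pi$ is one of the priors in Remark 1. If $p_0$ is log-concave and is not an asymmetric Laplace density of level $\tau$, the conclusions of Theorem 1 hold.*

*Proof.* The distribution and survival functions of $\epsilon$ are log-concave. Bounding their logarithms by the tangents at $0$ gives, for $t\ge0$,

$$
\mathsf P_0(\epsilon>t)\le(1-\tau)e^{-tp_0(0)/(1-\tau)},\qquad \mathsf P_0(\epsilon<-t)\le\tau e^{-tp_0(0)/\tau}.
$$

Integrating, $s=\tau\mathsf E_0\epsilon_++(1-\tau)\mathsf E_0\epsilon_-\le\tau(1-\tau)/p_0(0)$. Equality requires equality in both tail bounds, which characterizes the asymmetric Laplace law. Hence $\varrho>1$, and (8) holds for all small $\nu$. ∎

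## Appendix A: Supporting results and proofs

**Proof of Lemma 1.** Let $K$ be the covariance operator of $W$ on $L_2(\mathcal X)$. For a positive continuous function $w$, let $n_w(s)$ count the eigenvalues of $w^{1/2}Kw^{1/2}$ that exceed $s$. The theorem of Widom (1963), applied to the Matérn spectral density, states that

$$
n_w(s)\sim c\,s^{-\kappa}\int w^\kappa\qquad(s\to0),
$$

where $c>0$ does not depend on $w$. Since $0<\kappa<1$, dominated convergence gives, as $\lambda\to\infty$,

$$
\lambda^{-\kappa}\log\det(\mathrm{Id}+\lambda K^{1/2}wK^{1/2})=\int_0^\infty\frac{\lambda^{-\kappa}n_w(s/\lambda)}{1+s}\,ds\to c'\int w^\kappa .
$$

Take $\lambda=\omega n\sigma^2$, so that $\lambda^\kappa=\omega^\kappa k$. The choice $w=Hp$ gives the first claim, with $c_\star=c'\int(Hp)^\kappa$.

Now take $w=Hp+tVp$ for small $|t|$. The log-determinant is concave in $t$, and its derivative at $0$ is $\omega n\int Vp\chi$. When concave functions converge to a differentiable limit, their derivatives converge as well. The limiting derivative is $c'\kappa\int Vp(Hp)^{\kappa-1}=c_\star\kappa\varrho$. This gives the second claim. ∎

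**Proof of Lemma 2.** (1) By (4), $N\{a_P(v)+s_P(v)\}^2\lesssim|v|_C^2$. Duality gives $\chi\lesssim1/N$ and

$$
\operatorname{Var}\{\zeta(x)-\zeta(x')\}\lesssim(|x-x'|/h)^{2\gamma}/N,\qquad x,x'\in P .
$$

Also $\omega\int C(x,\cdot)^2d\mu\le|C(x,\cdot)|_C^2=\chi(x)$. The bounds on $\zeta$ follow from Dudley's entropy bound and the Borell–TIS inequality, with a union bound over the $O(k)$ cubes.

(2) Rosenthal's inequality and part (1) give $\mathsf E_0|m(x)|^q\lesssim N^{-q/2}$ for each $q\ge2$. So the bound holds overwhelmingly on any grid of polynomial size in $(x,\log\sigma,\omega)$. By (4), $C$ is Hölder in $x$ on each cube, with a constant polynomial in $n$. Its derivatives in $\log\sigma$ and $\log\omega$ are bounded by $2\sup\chi$. Since $\sum_i|\xi_i|\le n^2$ overwhelmingly, a fine enough polynomial grid suffices.

(3) We have $|m|_C^2=\omega^2\sum_{i,j}\xi_i\xi_jC(X_i,X_j)$, which gives the mean. By part (1), the diagonal terms contribute $O(n/N^2)$ to the variance and the off-diagonal terms contribute $O(n/N)$. Moreover,

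$$
\omega^{-2}|m|_C^2=\sup_v\Big\{2\sum_i\xi_iv(X_i)-|v|_C^2\Big\},
$$

which increases in $\sigma$ and decreases in $\omega$. Apply Chebyshev's inequality on a geometric grid of fixed ratio, which has $O(\log n)$ points. Monotonicity and Lemma 1 control the intermediate values. Then let the ratio tend to one. ∎

**Proof of Lemma 3.** This is the dual form of Talagrand's inequality (Bobkov and Götze, 1999). By monotone convergence, we may assume $F$ is bounded above. Let $dG\propto e^Fd\Gamma$. The inequality of Talagrand (1996), in the form of Feyel and Üstünel (2004), provides a coupling $(\phi,\phi+v)$ of $\Gamma$ and $G$ with $\frac12\mathsf E|v|^2\le\mathrm{KL}(G,\Gamma)$. Therefore

$$
\log\int e^Fd\Gamma=\mathsf EF(\phi+v)-\mathrm{KL}(G,\Gamma)\le\mathsf E\{F(\phi+v)-\tfrac12|v|^2\}.\qquad∎
$$

**Proof of Lemma 4.** *Constant functions.* For $|t|\le1$ we have $0\le r(t,z)\le3\Psi(z)|t|$. Hölder's inequality and (2) give

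$$
\mathsf E_x(\Psi r)\le(\mathsf E_xr)^{11/12}\{\mathsf E_x(\Psi^{12}r)\}^{1/12}\lesssim|t|^{23/12},
$$

so $\mathsf E_xr^2\lesssim|t|^{35/12}$. Independent nonnegative variables $T_i$ satisfy (Maurer, 2003)

$$
\mathsf P\Big(\sum T_i\le\sum\mathsf ET_i-y\Big)\le\exp\Big(-\frac{y^2}{2\sum\mathsf ET_i^2}\Big).
$$

Apply this with $T_i=r(t,Z_i)1\{X_i\in Q\}$ and $N^{-3/4}\lesssim|t|\le\eta$. Using (2),

$$
\mathsf P_0\Big\{\sum_{X_i\in Q}r(t,Z_i)<\tfrac12(1-\varepsilon)\mu(Q)t^2\Big\}\le\exp(-c_\varepsilon n|Q||t|^{13/12})\le\exp(-c_\varepsilon' N^{1/16}).
$$

Take a union bound over the scales, the cubes, and the points $t=\pm\eta(1+\varepsilon)^{-j}$ in this range. Both $r(t,z)$ and $r(t,z)/|t|$ increase with $|t|$ on each half-line. Hence, overwhelmingly, for all $Q$ and all $t\in\mathbb R$,

$$
\sum_{X_i\in Q}r(t,Z_i)\ge(1-3\varepsilon)\mu(Q)g(t)-A\mu(Q)N^{-3/2}. \tag{12}
$$

The last terms sum to $O(nN^{-3/2})=o(k)$.

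*General functions.* Let $t_Q$ be the point of the interval $u(Q)$ nearest to zero. For $X_i\in Q$ we have $r(u(X_i),Z_i)\ge r(t_Q,Z_i)$. On $Q$ we have $|u|\le|t_Q|+\operatorname{osc}_Qu$, and so

$$
g(u)\le(1+\varepsilon)^2g(t_Q)+(1+1/\varepsilon)^2g(\operatorname{osc}_Qu).
$$

Thus (12) gives

$$
\sum_ir(u(X_i),Z_i)\ge(1-5\varepsilon)\int g(u)\,d\mu-A_\varepsilon\sum_Q\mu(Q)\,g(\operatorname{osc}_Qu)-o(k). \tag{13}
$$

Put $\lambda=N^{-\gamma/(8d)}$, which tends to zero uniformly. For $Q\subset P$, (4) gives $\operatorname{osc}_Qv\lesssim\lambda\{a_P(v)+s_P(v)\}$. Therefore

$$
g(\operatorname{osc}_Qu)\lesssim\operatorname{osc}_Q(\phi)^2+\lambda\,g(a_P(v))+\lambda^2s_P(v)^2 .
$$

By Jensen's inequality, $g(a_P(v))$ is at most a constant times the average of $g(u)+\phi^2$ over $P$. Summing and using (4),

$$
\sum_Q\mu(Q)\,g(\operatorname{osc}_Qu)\lesssim O(\phi)+\lambda\int\{g(u)+\phi^2\}\,d\mu+\lambda^2\|v\|_\sigma^2 .
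$$

Insert this in (13) and rename $\varepsilon$. ∎
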